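\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of Maker's Fast Win in the\\ Biased Hamilton Cycle Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Brustle, Clusiau, Narayan, Ndiaye, Reed and Seamone: against any bias $b\le \frac{n}{\ln n}-\frac{Cn}{(\ln n)^{3/2}}$, Maker can build a Hamilton cycle in $K_n$ within $n+\frac{Cn}{\sqrt{\ln n}}$ moves. The proof yields the stronger bound $n+C\sqrt{bn}$.
\end{abstract}

\section{Introduction}

In the Hamilton cycle game with bias $b\ge 1$, two players claim free edges of $K_n$. In each round Breaker claims $b$ edges and then Maker claims one. Maker's aim is to own all the edges of some Hamilton cycle, and Breaker's aim is to prevent this.

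The game goes back to Chv\'atal and Erd\H{o}s~\cite{CE78}. For fixed $\epsilon>0$ and large $n$, they showed that Maker wins if $b=1$, while Breaker can isolate a vertex if $b\ge(1+\epsilon)n/\ln n$. Building on work of Gebauer and Szab\'o~\cite{GS09}, Krivelevich~\cite{Kri11} located the threshold by proving that Maker wins within $14n$ moves if $b\le(1-\epsilon)n/\ln n$.

Faster wins were first found for small biases. Hefetz and Stich~\cite{HS09} showed that the optimal number of moves for $b=1$ is $n+1$. Mikala\v{c}ki and Stojakovi\'c~\cite{MS18} showed that $n+O(b^2\ln^5n)$ moves suffice when $b$ is at most a small multiple of $\sqrt{n/\ln^5 n}$. Brustle, Clusiau, Narayan, Ndiaye, Reed and Seamone~\cite{BCN20} then obtained a win in $n+O(n/\sqrt{\ln n})$ moves for biases almost up to the threshold. We give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{t:main}
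There is a constant $C$ such that, for all sufficiently large $n$ and all $b$ with
$1\le b\le \frac{n}{\ln n}-\frac{Cn}{(\ln n)^{3/2}}$,
Maker can win the Hamilton cycle game with bias $b$ in at most
$n+C\sqrt{bn}\le n+\frac{Cn}{\sqrt{\ln n}}$ moves.
\end{theorem}

Section~\ref{sec:sketch} compares the argument with the earlier ones. Section~\ref{sec:strategy} gives the strategy, Section~\ref{sec:time} counts its moves, and Section~\ref{sec:verify} shows that Maker can follow it.

Throughout, the vertex set is $V=\{1,\dots,n\}$, Breaker's current graph is $B$, and $d_B(v)$ is the degree of $v$ in $B$. Making no attempt to optimize constants, we set
\[
C=10^7,\qquad k=\lceil 2\sqrt{bn}\,\rceil,\qquad s=10^5k,\qquad \theta=\frac1{\ln n}.
\]
Since $k\le 3\sqrt{bn}$ and $n$ is large, we have
\begin{equation}\label{e:param}
21s\le C\sqrt{bn}\le \frac{Cn}{\sqrt{\ln n}}<n
\qquad\text{and hence}\qquad b\ln n\le n-21s.
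\end{equation}

\section{A Proof Sketch}\label{sec:sketch}

In Krivelevich's strategy~\cite{Kri11}, Maker claims a constant number of random edges at every vertex. This gives an expander, which she connects and then makes Hamiltonian using P\'osa's rotations~\cite{Pos76}. Brustle et al.~\cite{BCN20} save moves by requiring expansion only on a small set, which includes the \emph{troublesome} vertices (those of large degree in $B$), and by using only rotations that keep the endpoints in that set. We retain these ideas and their division of the game into two phases.

Much of the work in~\cite{BCN20} concerns a system of paths that are merged and split during play and must later be absorbed whole. That proof also needs a connectivity lemma, and an averaging argument over past turns to control Breaker's degrees. Three changes let us do without all of this.

\begin{enumerate}
\item \emph{One path.} Maker builds a single path missing at most $2k$ vertices, by depth-first search, as Krivelevich and Sudakov~\cite{KS13} do in another game. After that she can afford to gain just one vertex at a time. Moreover, the missing vertices form a set small enough to expand, so connectivity never has to be proved.

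\item \emph{One rule for expansion.} Any vertex that needs an edge, troublesome or not, picks a random partner among the \emph{first $s$ that Breaker has left to it}. This is random enough for expansion, and yet only $O(s)$ vertices are ever picked.

\item \emph{One potential.} Breaker's degrees are controlled by a sum of weights that does not increase from round to round. The weight is an exponential variant of the danger function of~\cite{GS09}. Exponential weights go back to Erd\H{o}s and Selfridge~\cite{ES73} and Beck~\cite{Bec82}; see~\cite{FHK12} for their use in a related box game.
\end{enumerate}

We record each random choice as an \emph{arc} $v\to h$, whose \emph{tail} $v$ made the choice and whose \emph{head} $h$ was chosen. The same arc may be chosen more than once. Let $d^+(v)$ be the number of arcs with tail $v$, counted with multiplicity. For $U\subseteq V$, let $N^+(U)$ be the set of heads of arcs with tail in $U$. This set may intersect $U$.

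\section{Maker's strategy}\label{sec:strategy}

In Phase 1 Maker builds a path $P$. In Phase 2 this path stays fixed and she adds edges called boosters. She adds arcs in both phases. Let $M$ be the undirected graph on $V$ formed by the current path $P$, the arcs, and the boosters added so far. If a move asks her to claim no edge, or one that she already owns, she takes an arbitrary free edge and does not put this extra edge in $M$. Thus every edge outside $B$ is available to her.

Play stops as soon as $M$ is Hamiltonian. For the analysis, we also stop it if Maker cannot follow an instruction, or if $2n$ rounds have been played. So $B$ always has at most $2bn\le k^2/2$ edges. Call $v$ \emph{troublesome} if $d_B(v)\ge k$. Then
\begin{equation}\label{e:trouble}
\text{at most $k$ vertices ever become troublesome.}
\end{equation}

In Phase 1, the \emph{active} vertices are the troublesome ones. In Phase 2, a vertex is \emph{active} if
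\begin{itemize}
\item it is troublesome, or
\item it is not an interior vertex of $P$, or
\item it is a head, or is adjacent on $P$ to a head.
\end{itemize}
An active vertex stays active. We call $v$ \emph{needy} if it is active and $d^+(v)<5$.

Regard Breaker as claiming his edges one at a time. The \emph{load} $\ell(v)$ is the number of edges $vu\in B$ such that, just before $vu$ was claimed, $v$ was active and $u$ was not. Each edge contributes to at most one load. The \emph{weight} of $v$ is
\[
w(v)=\theta^{\,d^+(v)}\,e^{(1-\theta)\ell(v)/b}.
\]
On each turn, in either phase, Maker acts as follows.

\medskip
\noindent\textbf{Case 1:} \emph{Some vertex is needy.} She takes a needy vertex $v$ of maximum weight, and picks $h$ uniformly at random from the $s$ smallest elements of $\{u\in V: u\ne v,\ vu\notin B\}$. She claims $vh$ and records the arc $v\to h$.

\medskip
\noindent\textbf{Case 2:} \emph{No vertex is needy.} She makes one \emph{step} of the current phase, as described below.

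\subsection{Phase 1: Building one long path}

Initially $P$ is empty. A vertex is \emph{fresh} if it has never been on $P$. In one step, Maker does the following.
\begin{itemize}
\item While $P$ is nonempty and its last vertex is troublesome, she deletes that vertex from $P$.
\item If $P$ is now empty, she restarts it at any fresh vertex. Otherwise $P$ has a last vertex $v$, and she chooses a fresh $u$ with $vu\notin B$, claims $vu$, and appends $u$ to $P$.
\end{itemize}
Phase 2 begins immediately after $n-k$ such steps. Each step is possible, because more than $k$ vertices are fresh before it and $d_B(v)<k$. At the end, every vertex off $P$ is either troublesome or one of the $k$ remaining fresh vertices. So by \eqref{e:trouble},
\begin{equation}\label{e:miss}
|V\setminus V(P)|\le 2k\quad\text{throughout Phase 2.}
\end{equation}

\subsection{Phase 2: Absorbing the remaining vertices}

A path in $M$ is \emph{good} if it contains every vertex of $P$ and both its endpoints are active. The path $P$ is good, and a good path stays good. A \emph{booster} is an edge $xy\notin B$, with $x$ and $y$ active, such that $M+xy$ contains either a Hamilton cycle or a good path longer than every good path of $M$. In one step, Maker claims a booster and adds it to $M$.

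\section{Analyzing the length of the game}\label{sec:time}

\begin{theorem}\label{t:length}
At most $4s$ vertices ever become active, and Maker makes at most $n+21s$ moves.
\end{theorem}

\begin{proof}
If $v$ is not troublesome when an arc $v\to h$ is chosen, then at most $k$ vertices are excluded from the choice, namely $v$ and its neighbours in $B$. Hence $h\in\{1,\dots,s+k\}$. By \eqref{e:trouble} there are at most $5k$ other arcs, so there are at most $s+6k$ heads. By \eqref{e:trouble} and \eqref{e:miss}, the number of active vertices is at most
\[
k+(2k+2)+3(s+6k)\le 4s.
\]
Consequently Maker makes at most $20s$ moves in Case 1. She makes at most $n-k$ steps in Phase 1. Each booster ends the game or lengthens the longest good path, so by \eqref{e:miss} she makes at most $2k+1$ steps in Phase 2. The total is at most $n+20s+k+1\le n+21s$.
\end{proof}

\section{Verifying Maker's Strategy}\label{sec:verify}

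Fix a deterministic strategy for Breaker. The following three lemmas, proved below, show that Maker is unlikely to get stuck.

\begin{lemma}\label{l:degree}
On each of Maker's turns, every needy vertex $v$ satisfies $d_B(v)<n-s$.
\end{lemma}

\begin{lemma}\label{l:expand}
With probability at least $3/4$, the following holds throughout play:
\begin{equation}\label{e:expand}
|N^+(U)|\ge 3|U|\quad\text{for every set $U$ of at most $2k$ vertices, all with $d^+=5$.}
\end{equation}
\end{lemma}

\begin{lemma}\label{l:booster}
If, on one of Maker's turns in Phase 2, no vertex is needy and \eqref{e:expand} holds, then there is a booster.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have seen that the steps of Phase 1 are always possible. By Lemma~\ref{l:degree}, so are the moves of Case 1. By Lemmas~\ref{l:expand} and~\ref{l:booster}, with probability at least $3/4$ all steps of Phase 2 are possible as well. By Theorem~\ref{t:length} and \eqref{e:param}, the limit of $2n$ rounds is never reached. So with probability at least $3/4$, play stops with $M$ Hamiltonian after at most $n+21s\le n+C\sqrt{bn}$ moves.

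Thus no strategy of Breaker is certain to prevent a win within this many moves. The game is finite and has perfect information, so Maker has a strategy that guarantees such a win.
\end{proof}

\subsection{The Proof of Lemma~\ref{l:degree}}

\begin{proof}
Let $\Phi$ be the total weight of all vertices with $d^+(v)<5$, active or not. Initially $\Phi=n$. We show by induction that $\Phi\le n$ at the start of every round.

Suppose that Breaker's turn raises each load $\ell(v)$ by $x_v$, so that $\sum_v x_v\le b$. Only active vertices gain load, so every term of $\Phi$ that changes belongs to a vertex that is now needy. If no vertex is needy, then $\Phi$ does not change in this round. Otherwise, let $w$ denote the weights after Breaker's turn, and let $W$ be the largest weight of a needy vertex. The weight of a needy vertex $v$ has grown by
\[
w(v)\bigl(1-e^{-(1-\theta)x_v/b}\bigr)\le (1-\theta)W\,\frac{x_v}{b}.
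\]
So just before Maker's move,
\begin{equation}\label{e:potential}
W\le\Phi\le n+(1-\theta)W.
\end{equation}
Her move multiplies a term equal to $W$ by $\theta$, or removes it from the sum. This restores $\Phi\le n$ and completes the induction.

By \eqref{e:potential}, $W\le n/\theta$. On Maker's turn, every needy vertex $v$ therefore satisfies $\theta^4e^{(1-\theta)\ell(v)/b}\le n/\theta$. For large $n$ this gives
\[
\ell(v)\le b\cdot\frac{\ln n+5\ln\ln n}{1-1/\ln n}\le b\ln n+6b\ln\ln n\le n-20s,
\]
where the last inequality uses \eqref{e:param} and $b\le k/\sqrt{\ln n}$. Of Breaker's edges at $v$ that are not counted by $\ell(v)$, at most $k$ were claimed while $v$ was inactive. The others join $v$ to active vertices, so there are at most $4s$ of them by Theorem~\ref{t:length}. Hence $d_B(v)\le \ell(v)+k+4s<n-s$.
\end{proof}

\subsection{The Proofs of Lemmas~\ref{l:expand} and~\ref{l:booster}}

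The first proof is a union bound in the manner of~\cite{Kri11}. Since the set of tails depends on the play, we sum over sets of labels rather than sets of vertices.

\begin{proof}[Proof of Lemma~\ref{l:expand}]
Label the tails $1,2,\dots$ in the order in which they are first selected in Case 1. By Theorem~\ref{t:length}, at most $4s$ labels are used. Fix a set $I\subseteq\{1,\dots,4s\}$ of size $j$, where $1\le j\le 2k$. List the arcs whose tails have labels in $I$, in the order in which they are chosen. There are at most $5j$ of them. Call an arc a \emph{repeat} if it has the same head as an earlier arc of the list.

Each head is drawn uniformly from $s$ vertices. So, conditional on all that precedes the draw, an arc of the list is a repeat with probability at most $5j/s$. If $I$ is the set of labels of a set $U$ violating \eqref{e:expand}, then the list has $5j$ arcs and fewer than $3j$ distinct heads, so some $2j$ of its positions hold repeats. Summing over $I$ and over these positions, the probability that \eqref{e:expand} ever fails is at most
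\[
\sum_{j=1}^{2k}\binom{4s}{j}\binom{5j}{2j}\Bigl(\frac{5j}{s}\Bigr)^{2j}
\le\sum_{j=1}^{2k}\Bigl(\frac{4es}{j}\cdot 32\cdot\frac{25j^2}{s^2}\Bigr)^{j}
\le\sum_{j=1}^{2k}\Bigl(\frac{6400e}{10^5}\Bigr)^{j}
<\sum_{j\ge1}5^{-j}=\frac14.\qedhere
\]
\end{proof}

The second proof is P\'osa's argument~\cite{Pos76}, with the rotations restricted in the spirit of~\cite{BCN20}.

\begin{proof}[Proof of Lemma~\ref{l:booster}]
As no vertex is needy, \eqref{e:expand} applies to every set of at most $2k$ active vertices. We also have that
\begin{equation}\label{e:nbr}
\text{all heads, and all their neighbours in $M$, are active.}
\end{equation}
Indeed, heads and their neighbours on $P$ are active by definition. Every edge of $M$ outside $P$ is an arc or a booster, and so has both ends active.

Suppose that a longest good path runs from $x$ to $y$, and that $y\to h$ is an arc. Then $h$ lies on the path, since otherwise appending it would give a longer good path. Let $z$ be the vertex following $h$. Removing $hz$ and then adding $hy$ gives a path from $x$ to $z$ on the same vertices (the same path, if $z=y$). By \eqref{e:nbr} it is again a longest good path. We call this operation a \emph{rotation}.

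Fix a longest good path $Q$ and an endpoint $x$ of $Q$. Consider all paths obtained from $Q$ by zero or more rotations with $x$ fixed, and let $R$ be the set of their endpoints other than $x$. We claim that $|R|>2k$.

To see this, let $y\to h$ be an arc with $y\in R$, and suppose that neither $h$ nor any neighbour of $h$ on $Q$ lies in $R$. The edge removed by a rotation always has an end in $R$, so no rotation removes an edge of $Q$ at $h$. Since $h\notin R$, it has the same degree in all our paths, so its edges in each of them are exactly its edges in $Q$. But rotating a path that ends at $y$, using the arc $y\to h$, removes one of these edges, a contradiction. Hence every vertex of $N^+(R)$ is in $R$ or is adjacent on $Q$ to a vertex of $R$. As $R$ contains an endpoint of $Q$, we get $|N^+(R)|\le 3|R|-1$. All vertices of $R$ are active, so the claim follows from \eqref{e:expand}.

By the claim and \eqref{e:trouble}, some longest good path has an endpoint that is not troublesome. Apply the claim again, taking this endpoint as $x$. Since $d_B(x)<k$, we obtain a longest good path $Q'$ from $x$ to some $y$ with $xy\notin B$.

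We show that $xy$ is a booster. Let $U$ be the set of vertices off the cycle $Q'+xy$. If $U$ is empty, this is a Hamilton cycle. Otherwise $U\subseteq V\setminus V(P)$ is a nonempty set of at most $2k$ active vertices, so $|N^+(U)|>|U|$. Hence there is an arc $u\to h$ with $u\in U$ and $h$ on the cycle. Remove an edge $hz$ of the cycle and add $uh$. The resulting path from $u$ to $z$ is good by \eqref{e:nbr}, and it is longer than $Q'$.
\end{proof}

\end{document}
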